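\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The interaction energy of a Yang--Mills bubble]{The interaction energy of a Yang--Mills bubble and bubbling obstructions for instantons of arbitrary charge}
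\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a sequence of Yang--Mills connections on a four-manifold bubbles, we show that an explicit interaction energy between the weak limit and the bubble is stationary. This holds with respect to the concentration point, the conformal group and, up to a Kuranishi obstruction, the deformations of either connection. The seven Pohozaev identities of Yin and Gauvrit are the derivatives along dilations and rotations. As an application, an $\mathrm{SU}(2)$ instanton and anti-instanton of arbitrary charges on $\Sph^4$ cannot be joined by a neck unless both curvatures vanish at the junction, which forces both charges to be at least four.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Uhlenbeck \cite{U1,U2}, a sequence of Yang--Mills connections with bounded energy on a closed four-manifold has a subsequence converging to a tree, made of a weak limit and finitely many bubbles. One would like to know which trees occur. Taubes's gluing theory \cite{T82} produces many trees in which all the connections are instantons of the same duality. For the full Yang--Mills equation there are local obstructions.

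Yin \cite{Yin} found seven identities between the curvature of the limit and that of the bubble when the metric is locally conformally flat. Gauvrit \cite{Ga} extended them to every metric, where a term involving the Weyl tensor appears, and added the identities coming from gauge invariance. Waldron and Yin \cite{WY} obtained one identity for each deformation of the limit, provided that the limit is an unobstructed instanton. They deduced that an $\mathrm{SU}(2)$ tree on $\Sph^4$ cannot consist of one self-dual (SD) instanton of unit charge together with anti-self-dual (ASD) ones.

We show that these identities are some of the critical point equations of a single function, and we prove the other equations. We then use them to remove the restriction to unit charge for a neck on $\Sph^4$, outside one degenerate case.

Let $G$ be a compact Lie group with Lie algebra $\g$, and let $\Y(A)=\frac12\int|F_A|^2$. The following definition covers every edge of a bubble tree.

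\begin{definition}\label{neck}
Let $h_k\to h$ be smoothly convergent metrics on an oriented four-manifold $M$, and let $A_k$ be Yang--Mills for $h_k$, with bounded energy. Let $p_k\to p$ and $\lambda_k\to0$. Use normal coordinates $x$ for $h_k$ at $p_k$, put $r=|x|$, and let $\hA_k$ be the pull-back of $A_k$ by $y\mapsto\lambda_ky$. We say that $(A_k)$ has a neck at $p$ joining $A$ to $\hA$ if, up to gauge,
\begin{enumerate}
\item $A_k\to A$ locally smoothly on a punctured neighbourhood of $p$;
\item $\hA_k\to\hA$ locally smoothly on $\R^4\setminus\Sigma$, where $\Sigma$ is finite;
\item $\lim_{\delta\to0}\limsup_k\int_{\lambda_k/\delta<r<\delta}|F_{A_k}|^2=0$.
\end{enumerate}
\end{definition}

By \cite{U2}, $A$ extends across $p$ and $\hA$ extends to $\Sph^4$. Let $\psi(y)=y/|y|^2$ and $\tA=\psi^*\hA$. Along a subsequence, parallel transport through the neck identifies the fibres at the junction (Lemma~\ref{gauge}), so that
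\[
\xi=F_A(p),\qquad \mu=F_{\tA}(0)
\]
both lie in $\Lambda^2\R^4\otimes\g$. For a curvature tensor $R$ put $\gamma_R(y)=-\frac13R(\cdot,y,\cdot,y)$. Let $W$ be the Weyl tensor of $h$ at $p$, and $S_{\hA}$ the stress-energy tensor of the bubble. The \emph{interaction energy} is
\[
\I=\la\xi,\mu\ra+\frac1{2\pi^2}\int_{\R^4}\la S_{\hA},\gamma_W\ra .
\]
It has partial derivatives in the point, in the limit and in the bubble. For $v\in T_pM$ and variations $a$ of $A$ and $b$ of $\hA$, smooth on $M$ and $\Sph^4$, they are
\begin{align*}
D_p\I(v)&=\la\nabla_vF_A(p),\mu\ra+\frac1{2\pi^2}\int_{\R^4}\la S_{\hA},\gamma_{\nabla_vW}\ra,\\
D_A\I(a)&=\la\dd_Aa(p),\mu\ra,\\
D_{\hA}\I(b)&=\la\xi,\dd_{\tA}\psi^*b\,(0)\ra+\frac1{2\pi^2}\int_{\R^4}\la S'(b),\gamma_W\ra,
\end{align*}
where $S'(b)$ is the derivative of $S_{\hA}$ in the direction $b$.

For a Yang--Mills connection $C$ on a closed manifold, let $\mathsf H_C$ be the space of Jacobi fields $a$ with $\dd_C^*a=0$. Let $f_C$ be the Lyapunov--Schmidt reduction of $\Y$ to a neighbourhood of $0$ in $\mathsf H_C$ (see the appendix). The \emph{obstruction cone} $\mathcal O_C\subset\mathsf H_C^*$ is the set of limits of $t_k\,\dd f_C(\kappa_k)$ with $t_k>0$ and $\kappa_k\to0$. We call $C$ \emph{integrable} if $f_C$ is constant, in which case $\mathcal O_C=\{0\}$. Unobstructed instantons are integrable, and all instantons on $\Sph^4$ are unobstructed \cite{AHS}.

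\begin{theorem}\label{main}
Suppose that $(A_k)$ has a neck at $p$ joining $A$ to $\hA$.
\begin{enumerate}
\item[(i)] $D_p\I=0$.
\item[(ii)] $D_{\hA}\I(\iota_XF_{\hA}+\dd_{\hA}\chi)=0$ for every conformal Killing field $X$ of $\Sph^4$ and every section $\chi$ of the adjoint bundle over $\Sph^4$.
\item[(iii)] If $\Sigma=\emptyset$, the restriction of $D_{\hA}\I$ to $\mathsf H_{\hA}$ lies in $\mathcal O_{\hA}$.
\item[(iv)] If $M$ is closed, $h_k=h$ and $p$ is the only concentration point, the restriction of $D_A\I$ to $\mathsf H_A$ lies in $\mathcal O_A$.
\end{enumerate}
In cases (iii) and (iv), if the connection concerned is integrable, the derivative vanishes on all its Jacobi fields.
\end{theorem}

The dilation in (ii) gives $\I=0$. With the six rotations this is the main theorem of \cite{Ga}, whose tensor $\mathrm P$ has trace $2\I$. Part (i) and the special conformal fields in (ii) raise the number of identities from seven to fifteen, under no additional hypothesis. Part (iii) gives $8n$ identities when the bubble is an $\mathrm{SU}(2)$ instanton of charge $n$, whatever the limit. For one concentration point, part (iv) extends \cite[Theorem 1.1]{WY} from unobstructed instantons to arbitrary Yang--Mills limits.

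The term $\la\xi,\mu\ra$ is the dipole interaction familiar from \cite{CDG,T84}, and a related reduced function appears in \cite{IM}. Deformations obstruct the bubbling of Einstein metrics in a similar way \cite{Oz}.

For instanton bubbles the obstruction can be written with a positive coefficient. Let
\[
\theta_1=\dd x^{12}+\dd x^{34},\qquad\theta_2=\dd x^{13}+\dd x^{42},\qquad\theta_3=\dd x^{14}+\dd x^{23}.
\]
For $\zeta\in\g$, let $\varphi^\zeta$ be the $\hA$-harmonic section of the adjoint bundle over $\R^4$ that tends to $\zeta$ at infinity. Define a symmetric operator $m\ge0$ on $\g$ by
\[
\la m\zeta,\zeta'\ra=\frac1{\pi^2}\int_{\R^4}\la\dd_{\hA}\varphi^\zeta,\dd_{\hA}\varphi^{\zeta'}\ra .
\]

\begin{theorem}\label{instanton}
Suppose that $(A_k)$ has a neck at $p$ and that only anti-self-dual energy concentrates there:
\begin{equation}\label{asd}
\lim_{\delta\to0}\limsup_k\int_{\B_\delta}|F_{A_k}^+|^2=0 .
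\end{equation}
Then $\hA$ is ASD and $\mu$ is self-dual. Writing $\xi^+=\sum\xi_a\theta_a$ and $\mu=\sum\mu_a\theta_a$, we have
\begin{equation}\label{matrix}
m\,\xi_1=[\xi_2,\mu_3]-[\xi_3,\mu_2],
\end{equation}
together with the two equations obtained by cyclic permutation.
\end{theorem}

The right-hand side of \eqref{matrix} is symmetric in $\xi$ and $\mu$. On $\Sph^4$ the limit and the bubble can be exchanged, and comparing the two equations gives the next result.

\begin{theorem}\label{sphere}
Let $A_k$ be Yang--Mills $\mathrm{SU}(2)$-connections on the round $\Sph^4$, with a neck at $p$ joining a non-flat SD connection $A$ to a non-flat ASD connection $\hA$. Assume that any other bubbles are ASD inside the neck and SD outside it, that is,
\begin{equation}\label{sep}
\int_{\B_{\sqrt{\lambda_k}}}|F^+_{A_k}|^2+\int_{\Sph^4\setminus\B_{\sqrt{\lambda_k}}}|F^-_{A_k}|^2\longrightarrow0 .
\end{equation}
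Then $F_A(p)=0$ and $F_{\hA}(\infty)=0$. In particular, no such sequence exists if either $A$ or $\hA$ has charge $1$, $2$ or $3$ in absolute value.
\end{theorem}

Condition \eqref{sep} is automatic when $\hA$ is the only bubble. The results of \cite{Yin,WY} require one of the two instantons to have unit charge. On the other hand, \cite[Theorem 1.2]{WY} allows several attaching points and flat intermediate bubbles, so it is not contained in Theorem~\ref{sphere}. We also extend the application to $\mathbf{CP}^2$ in \cite{Ga} to bubbles of every charge.

\begin{corollary}\label{cp2}
On $\mathbf{CP}^2$ with the Fubini--Study metric, no sequence of Yang--Mills $\mathrm{SU}(2)$-connections converges to an SD instanton of charge one with a single bubble that is a non-flat ASD instanton.
\end{corollary}

Two questions remain. We do not prove that the conditions of Theorem~\ref{main} are sufficient for bubbling. Nor do we exclude the case left by Theorem~\ref{sphere}, where both charges are at least four and both curvatures vanish at the junction. In that case every identity of this paper holds trivially.

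\medskip
\noindent\textbf{Organisation of the paper.} Section~1 contains two computations with the stress-energy tensor. Section~2 expands the curvature in the middle of the neck, one order further than in \cite{Ga,WY}. Theorem~\ref{main} is proved in Section~3, and the statements on instantons in Section~4. The appendix treats the Lyapunov--Schmidt reduction.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $g_0$ is the flat metric and $\star$ its Hodge operator. In normal coordinates, $h=g_0+\gamma_{\mathrm{Rm}}+O(r^3)$.
\item $|\dd x^1\wedge\dd x^2|=1$, and symmetric tensors are paired by full contraction.
\item A wedge product of two $\g$-valued forms includes the invariant inner product of $\g$.
\item We write $\lambda=\lambda_k$, $\rho=\sqrt\lambda$ and $\eta=r+\lambda/r$. The map $\sigma(x)=\rho^2x/|x|^2$ is the inversion in $\partial\B_\rho$. Note that $|\B_\rho|=\pi^2\lambda^2/2$.
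\item We pass to subsequences without comment.
\end{itemize}

\section{The stress-energy tensor}

\subsection{Definition and moments}

For a $\g$-valued $2$-form $F$ put
\[
S_F(X,Y)=\la\iota_XF,\iota_YF\ra-\tfrac12|F|^2h(X,Y),
\]
and write $S_C=S_{F_C}$. The sign is opposite to that of \cite{Ga}. This tensor is symmetric and traceless, and it vanishes for instantons. The variation of $\frac12|F|^2\mathrm{vol}_h$ in a direction $q$ of the metric is $-\frac12\la S_F,q\ra\mathrm{vol}_h$. The divergence of $S_C$ is a contraction of $\dd_C^*F_C$ with $F_C$. Hence a Yang--Mills connection satisfies, for every vector field $X$ on a compact domain $D$,
\begin{equation}\label{poho}
\int_{\partial D}S_C(X,\nu)=\frac12\int_D\la S_C,\Lie_Xh\ra .
\end{equation}

Part (a) of the next lemma follows \cite[\S3.1]{Ga}.

\begin{lemma}\label{moments}
Let $\hA$ be Yang--Mills on $\Sph^4=\R^4\cup\{\infty\}$. Let $T$ be $S_{\hA}$, or $S'(b)$ for a Jacobi field $b$.
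\begin{enumerate}
\item[(a)] $\int\la T,\gamma_R\ra$ depends only on the Weyl part of $R$. If $q$ is a symmetric tensor with linear coefficients, then $\int\la T,q\ra=0$.
\item[(b)] If $X$ is a conformal Killing field and $b=\iota_XF_{\hA}$, then
\[
\int_{\R^4}\la S'(b),\gamma_R\ra=-\int_{\R^4}\la S_{\hA},\Lie_X\gamma_R-\tfrac12(\Div X)\gamma_R\ra .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $T$ is traceless, divergence-free and $O(|y|^{-8})$. It is therefore orthogonal to multiples of $g_0$, and to $\Lie_Vg_0$ for polynomial fields $V$ of degree at most three. A tensor $q_{ijl}y^l$ equals $\Lie_Vg_0$ with $V_i=\frac14(q_{ijl}+q_{ilj}-q_{jli})y^jy^l$. The Ricci part of $R$ contributes to $\gamma_R$ a tensor of the form
\[
|y|^2P+P(y,y)g_0-Py\otimes y-y\otimes Py=3P(y,y)g_0+\Lie_Vg_0,
\]
where $P$ is a symmetric matrix and $V=\frac12|y|^2Py-P(y,y)y$. This proves (a).

Conformal invariance gives $S'(b)=\Lie_XS_{\hA}+\frac12(\Div X)S_{\hA}$. Moreover
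\[
\Lie_X\big(\la S_{\hA},\gamma_R\ra\mathrm{vol}\big)=\big(\la\Lie_XS_{\hA},\gamma_R\ra+\la S_{\hA},\Lie_X\gamma_R\ra\big)\mathrm{vol}.
\]
Integrate this over a ball of radius $s\to\infty$. The boundary term is $O(s^{-1})$, and (b) follows.
\end{proof}

\subsection{The flux of a conformal vector field}

We call a $2$-form on a domain of $\R^4$ \emph{harmonic} if it is closed and coclosed. Since $\sigma$ reverses the orientation and fixes $\partial\B_\rho$ pointwise, every $2$-form $L$ satisfies
\begin{equation}\label{restr}
\sigma^*L=L,\qquad\star\sigma^*L=-\star L\qquad\text{after pull-back to }\partial\B_\rho .
\end{equation}

\begin{lemma}\label{flux}
Let $K,L$ be harmonic on $\overline\B_\rho$, let $H=K+\sigma^*L$, and let $X$ be a conformal Killing field. Then
\[
\int_{\partial\B_\rho}S_H(X,\nu)=-2\int_{\B_\rho}\la\Lie_XK,L\ra=2\int_{\B_\rho}\la K,\Lie_{\sigma^*X}L\ra .
\]
\end{lemma}

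\begin{proof}
The integrand is the restriction of the $3$-form $\frac12(\iota_XH\wedge\star H-H\wedge\iota_X{\star H})$. Pulling back by $\sigma$ shows that the flux changes sign when $(X,K,L)$ is replaced by $(\sigma^*X,L,K)$. So it suffices to prove the first equality.

The terms quadratic in $K$ integrate to zero by \eqref{poho}. By the symmetry just noted, so do the terms quadratic in $L$. Put $L'=\sigma^*L$. Contracting $K\wedge\star L'=L'\wedge\star K$ with $X$ shows that the cross terms add up to $\iota_XK\wedge\star L'-L'\wedge\iota_X{\star K}$. By \eqref{restr}, this restricts to $-(\iota_XK\wedge\star L+L\wedge\iota_X{\star K})$. The exterior derivative of the last form is $-2\la\Lie_XK,L\ra\mathrm{vol}$, because $\Lie_X$ commutes with $\star$.
\end{proof}

\section{Expansion of the curvature in the neck}

Put $t=\log r$ and $t_0=\log\rho$. The subscript ``cyl'' refers to the metric $\dd t^2+g_{\Sph^3}$. We use the following decay estimate of R\aa de \cite{Ra} and Groisser--Parker \cite{GP}. See \cite[Theorem 2.1]{WY} for a version with constants uniform in the metric.

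\begin{theorem}\label{decay}
In the situation of Definition~\ref{neck}, there are $\delta,C>0$ such that, for large $k$,
\[
|F_{A_k}|\le C(1+\lambda^2r^{-4}),\quad\text{equivalently}\quad|F_{A_k}|_{\mathrm{cyl}}\le C\eta^2,\qquad\text{for }\lambda/\delta\le r\le\delta .
\]
\end{theorem}

After decreasing $\delta$, interior estimates give the same cylindrical bound for all covariant derivatives of $F_{A_k}$.

\begin{lemma}\label{gauge}
On the neck there is a gauge in which $A_k(\partial_r)=0$ and $|\nabla^jA_k|_{\mathrm{cyl}}\le C_j\eta^2$ for all $j$. In this gauge $A_k$ and $\sigma^*A_k$ converge, locally smoothly on $\B_\delta\setminus\{0\}$, to $A$ and $\tA$ in smooth radial gauges centred at $0$.
\end{lemma}

\begin{proof}
On $\{t_0\}\times\Sph^3$ the curvature and its derivatives are $O(\lambda)$. The Coulomb gauge on $\Sph^3$ of \cite{U2} therefore makes $A_k=O(\lambda)$ in every $C^j$. Extend this gauge by radial parallel transport, so that $\partial_tA_k=\iota_{\partial_t}F_{A_k}$. Since $|\int_{t_0}^t\eta^2|\le C\eta(t)^2$, the bounds follow by induction on $j$.

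The limit of $A_k$ is in radial gauge and is $O(r)$ in the Euclidean norm. The transition map $u$ to a smooth radial gauge of $A$ satisfies $\partial_ru=0$ and $\dd u=O(r)$, so it is constant. The same argument applies to $\sigma^*A_k$.
\end{proof}

We work in this gauge from now on. It identifies the fibres at the junction in the same way as \cite[Theorem 1.1]{Yin}. The next proof uses the mode decomposition of \cite[\S2]{WY} and keeps one more mode.

\begin{proposition}\label{expansion}
There are harmonic $2$-forms $K_k,L_k$ with affine coefficients, converging to the first-order Taylor polynomials of $F_A$ and $F_{\tA}$ at $0$, such that
\[
\Big(\rho^{-3}\int_{\partial\B_\rho}|F_{A_k}-K_k-\sigma^*L_k|^2\Big)^{1/2}\le C\lambda|\log\lambda| .
\]
\end{proposition}

\begin{proof}
The Bianchi identity, the Yang--Mills equation, Lemma~\ref{gauge} and $h_k=g_0+O(r^2)$ give
\[
|\dd F_{A_k}|_{\mathrm{cyl}}+|\dd{\star F_{A_k}}|_{\mathrm{cyl}}\le C\eta^4 .
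\]
Write $F_{A_k}=\dd t\wedge e+\star_{\Sph^3}e'$ and $u=(e,e')$. Then
\[
\partial_tu=\mathcal Cu+O(\eta^4),\qquad\Div u=O(\eta^4),\qquad\text{where }\mathcal C(e,e')=(\operatorname{curl}e',\operatorname{curl}e).
\]
The exact part of $u$ is thus $O(\eta^4)$ in $L^2(\Sph^3)$. On coclosed pairs, $\mathcal C$ is self-adjoint with spectrum $\{\pm2,\pm3,\dots\}$ \cite{Fo}. Multiplied by $e^{nt}$, an eigenvector with eigenvalue $n\ge2$ is a harmonic $2$-form whose coefficients are homogeneous polynomials of degree $n-2$, and conversely. The map $\sigma$ exchanges the eigenvalues $n$ and $-n$ and preserves $\eta$, so it is enough to treat $n>0$.

Let $t_1=\log\delta$. For the modes $n\ge4$, Duhamel's formula from $t_1$ gives
\[
\|u_{\ge4}(t_0)\|_{L^2}\le Ce^{-4(t_1-t_0)}+C\int_{t_0}^{t_1}e^{-4(s-t_0)}e^{4s}\,\dd s\le C\lambda^2|\log\lambda| .
\]
For $n=2,3$ and $t\in[t_0,t_1]$ we have
\[
e^{-nt_0}u_n(t_0)=e^{-nt}u_n(t)+O(e^{(4-n)t}).
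\]
Let $k\to\infty$ and then $t\to-\infty$. In radial gauge $\dd F_A$ and $\dd{\star F_A}$ are $O(r)$, so the Taylor terms of $F_A$ of degrees $0$ and $1$ are harmonic. Hence $e^{-nt_0}u_n(t_0)$ converges to the term of degree $n-2$. These two modes define $K_k$, and the modes $-2,-3$ define $L_k$. Dividing by $\rho^2$ converts the cylindrical norm into the Euclidean one.
\end{proof}

\begin{corollary}\label{pairing}
Let $\alpha$ be a constant $\g$-valued $2$-form and $a$ a $\g$-valued $1$-form with linear coefficients. Then
\begin{align*}
\int_{\partial\B_\rho}A_k\wedge\star\alpha&=\tfrac{\pi^2}2\lambda^2\la\xi+\mu,\alpha\ra+o(\lambda^2),\\
\int_{\partial\B_\rho}a\wedge\star_{h_k}F_{A_k}&=\tfrac{\pi^2}2\lambda^2\la\xi-\mu,\dd a\ra+o(\lambda^2).
\end{align*}
The same holds for $\sigma^*A_k$ and $\sigma^*h_k$, with $\xi$ and $\mu$ exchanged.
\end{corollary}

\begin{proof}
By Proposition~\ref{expansion} and \eqref{restr}, the forms $\dd A_k$ and $\star_{h_k}F_{A_k}$ restrict on $\partial\B_\rho$ to $\xi+\mu$ and $\star(\xi-\mu)$, up to $o(1)$ in mean square. Write $\star\alpha=\dd\beta$ with $\beta$ linear, so that the first integral equals $\int_{\partial\B_\rho}\dd A_k\wedge\beta$. Both formulas now follow from Stokes's theorem.
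\end{proof}

\begin{lemma}\label{bulk}
Let $n\in\{2,3\}$, and let $q_k\to q$ be symmetric tensors whose coefficients are homogeneous polynomials of degree $n$. Then
\[
\lambda^{-n}\int_{\B_\rho}\la S_{A_k},q_k+O(r^{n+1})\ra\longrightarrow\int_{\R^4}\la S_{\hA},q\ra .
\]
\end{lemma}

\begin{proof}
After rescaling, the left-hand side is $\int_{|y|<1/\rho}\la S_{\hA_k},q_k+O(\rho|y|^n)\ra$. For $|y|\ge1/\delta$, Theorem~\ref{decay} bounds the integrand by $C|y|^{n-8}$, which is integrable at infinity.

On bounded sets, $S_{\hA_k}$ converges as a measure to $S_{\hA}+\sum_{y\in\Sigma}c_y\delta_y$ for some symmetric matrices $c_y$. This limit is divergence-free, and so is $S_{\hA}$. Hence $\la c_y,\nabla X(y)\ra=0$ for every vector field $X$ supported near $y$, and $c_y=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Conformal symmetry and the position of the bubble}

Let $H_k=K_k+\sigma^*L_k$. If $X=O(r^n)$, Proposition~\ref{expansion} gives
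\begin{equation}\label{bdy}
\int_{\partial\B_\rho}S_{A_k}(X,\nu)=\int_{\partial\B_\rho}S_{H_k}(X,\nu)+O(\rho^{5+n}|\log\lambda|),
\end{equation}
where the right-hand side is computed in the flat metric.

\begin{proof}[Proof of (i)]
Transport the coordinate frame at $p_k$ in parallel along the geodesic with initial velocity $v$, and let $\phi_s$ be the resulting normal charts. Put $X=\partial_s(\phi_0^{-1}\circ\phi_s)|_{s=0}$. In normal coordinates this parallel transport is $\mathrm{id}+O(s^2)$, so $X=v+O(r^2)$. Differentiating $\phi_s^*h_k=g_0+\gamma_{\mathrm{Rm}(s)}+O(r^3)$ gives
\[
\Lie_Xh_k=\gamma_{\nabla_v\mathrm{Rm}}+O(r^3).
\]
By \eqref{bdy} and Lemma~\ref{flux}, the left-hand side of \eqref{poho} on $\B_\rho$ is
\[
-2\int_{\B_\rho}\la\partial_vK_k,L_k\ra+o(\lambda^2)=-\pi^2\lambda^2\la\nabla_vF_A(p),\mu\ra+o(\lambda^2).
\]
By Lemmas~\ref{bulk} and \ref{moments}(a), the right-hand side is $\frac12\lambda^2\int\la S_{\hA},\gamma_{\nabla_vW}\ra+o(\lambda^2)$. Hence $D_p\I(v)=0$.
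\end{proof}

\begin{proof}[Proof of (ii) for $b=\iota_XF_{\hA}$]
Since $\tA$ vanishes at $0$, we have $\dd_{\tA}\psi^*b\,(0)=(\Lie_{\psi^*X}F_{\tA})(0)$. We may assume that $X$ is homogeneous of degree $n\in\{0,1,2\}$.

If $n=0$, the field $\psi^*X$ vanishes to second order at $0$. Both terms of $D_{\hA}\I(b)$ are then zero, the second by Lemma~\ref{moments}.

Let $n\in\{1,2\}$. Then $\sigma^*X=\lambda^{n-1}\psi^*X$, and $\psi^*X$ is linear for $n=1$ and constant for $n=2$. By \eqref{bdy} and the second formula of Lemma~\ref{flux},
\[
\int_{\partial\B_\rho}S_{A_k}(X,\nu)=\pi^2\lambda^{n+1}\la\xi,(\Lie_{\psi^*X}F_{\tA})(0)\ra+o(\lambda^{n+1}).
\]
With $\gamma=\gamma_{\mathrm{Rm}}$ we also have
\[
\Lie_Xh_k=\tfrac12(\Div X)h_k+\big(\Lie_X\gamma-\tfrac12(\Div X)\gamma\big)+O(r^{n+2}).
\]
The first term is orthogonal to $S_{A_k}$. By Lemmas~\ref{bulk} and \ref{moments}, the right-hand side of \eqref{poho} is therefore $-\frac12\lambda^{n+1}\int\la S'(b),\gamma_W\ra+o(\lambda^{n+1})$. Hence $D_{\hA}\I(b)=0$.
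\end{proof}

\subsection{Gauge symmetry}

For $b=\dd_{\hA}\chi$ we have $S'(b)=0$. So it remains to show that
\begin{equation}\label{gaugeid}
\la\xi,[\zeta,\mu]\ra=0\qquad\text{for all }\zeta\in\g .
\end{equation}
This is the identity of \cite[\S3.2]{Ga}, and we include a short proof. The Yang--Mills equation gives $\dd\la\zeta,\star_{h_k}F_{A_k}\ra=[A_k,\zeta]\wedge\star_{h_k}F_{A_k}$. This form has integral zero over $\partial\B_\rho$. There $A_k=O(\rho)$ and $\star_{h_k}F_{A_k}$ restricts to $\star(\xi-\mu)+o(1)$. Corollary~\ref{pairing} with $\alpha=[\zeta,\xi-\mu]$ then yields
\[
0=\la\xi+\mu,[\zeta,\xi-\mu]\ra=-2\la\xi,[\zeta,\mu]\ra .
\]
This completes the proof of (ii).

\subsection{Jacobi fields}

We cut the neck at its middle sphere and close up each half.

\begin{proof}[Proof of (iii) and (iv)]
For (iv), let $(N,g)=(M,h)$, $C=A$, $A_k'=A_k$ and $g_k=h$. For (iii), let $(N,g)$ be the round sphere, with the coordinate $z=\psi(y)=\sigma(x)$ near $\infty$. Let $C=\hA$ and $A_k'=\sigma^*A_k$. Outside $\{|z|<\rho\}$, the connection $A_k'$ is Yang--Mills for a metric $g_k$ conformal to $\sigma^*h_k$, with $|g_k-g|\le C\lambda^2|z|^{-2}$. In both cases $\B_\rho$ and $r$ now refer to the coordinates at the junction.

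Define $C_k=A_k'$ outside $\B_\rho$ and $C_k=\vartheta(r/\rho)A_k'$ inside, where $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[\frac34,1]$. By Lemma~\ref{gauge}, $|C_k|\le Cr$ and $|\nabla C_k|\le C$ on $\B_\delta$. Away from the junction, $C_k$ converges smoothly up to gauge. Patching the two gauges on a fixed annulus, we obtain $C_k\to C$ in $W^{1,8}(N)$, with $F_{C_k}$ uniformly bounded. Integration by parts outside $\B_\rho$ gives
\begin{equation}\label{first}
\begin{split}
\dd\Y(C_k)[a]={}&\int_{\B_\rho}\la F_{C_k},\dd_{C_k}a\ra-\int_{\partial\B_\rho}a\wedge\star_{g_k}F_{C_k}\\
&+\int_{N\setminus\B_\rho}\dd_{C_k}a\wedge(\star_g-\star_{g_k})F_{C_k}.
\end{split}
\end{equation}
We check the two hypotheses of Lemma~\ref{LS}.

By the trace inequality and the embedding $W^{1,8/3}\subset L^8$, the first two terms of \eqref{first} are bounded by
\[
C\int_{\B_\rho}\big(|\nabla a|+\rho^{-1}|a|\big)\le C\rho^{5/2}\|a\|_{W^{1,8/3}} .
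\]
The third is at most $C\lambda^2\|a\|_{W^{1,8/3}}$, because $|z|^{-2}\in L^{8/5}$. Since $\rho^{5/2}=o(\lambda)$, hypothesis (a) holds.

Now let $a_k\to a$ in $C^1$, and put $\alpha=\dd a(0)=\dd_Ca(0)$. On $\B_\rho$ we have $\dd_{C_k}a_k=\alpha+o(1)$ and $F_{C_k}=\dd C_k+O(\rho^2)$. So the first term of \eqref{first} is $\int_{\partial\B_\rho}A_k'\wedge\star\alpha+o(\lambda^2)$.

In the second term, write $a_k$ as a constant form, plus a linear form, plus $o(\rho)$. The constant form is $\dd\varphi$ with $\varphi$ linear. By Stokes's theorem and the Yang--Mills equation, its contribution is
\[
\pm\int_{\partial\B_\rho}\la\varphi,[A_k'\wedge\star_{g_k}F_{A_k'}]\ra=O(\rho^5)=o(\lambda^2).
\]
By Corollary~\ref{pairing}, the first two terms of \eqref{first} therefore add up to $\pi^2\lambda^2\la\mu,\alpha\ra+o(\lambda^2)$ in case (iv), and to $\pi^2\lambda^2\la\xi,\alpha\ra+o(\lambda^2)$ in case (iii).

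The third term is zero in case (iv). In case (iii), divide it by $\lambda^2$. The integrand is then bounded by $C|z|^{-2}$. The rescaled metrics are $g_0+\lambda^2\gamma_{\mathrm{Rm}}+o(\lambda^2)$ on compact sets of $\R^4$. By dominated convergence the limit is $\frac12\int\la S'(a),\gamma_{\mathrm{Rm}}\ra$.

Hypothesis (b) thus holds. By Lemma~\ref{moments}(a), the limit functional on $\mathsf H_C$ is $\pi^2D_A\I$ in case (iv) and $\pi^2D_{\hA}\I$ in case (iii). Lemma~\ref{LS} gives the conclusion.

Finally, every Jacobi field is the sum of an element of $\mathsf H_C$ and of some $\dd_C\chi$. The derivative of $\I$ vanishes on $\dd_C\chi$ by \eqref{gaugeid}. This proves the last assertion of the theorem.
\end{proof}

\section{Bubbling obstructions}

\subsection{Instanton bubbles}

We first justify the definition of $m$. For $\zeta\in\g$, choose a section $\chi^\zeta$ equal to $\zeta$ near infinity in the radial gauge. Since $\hA=O(|y|^{-3})$, we have $\dd_{\hA}\chi^\zeta\in L^2$. Let $\mathcal D$ be the completion of the compactly supported sections for the norm $\|\dd_{\hA}\cdot\|_{L^2}$. It embeds in $L^4$ by the Kato and Sobolev inequalities.

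Let $\varphi^\zeta$ minimise the Dirichlet integral on $\chi^\zeta+\mathcal D$. The difference $u=\varphi^\zeta-\chi^\zeta$ lies in $L^4$ and satisfies $\nabla^*\nabla u=O(|y|^{-4})$. So $u\to0$ at infinity by the mean value inequality. By the maximum principle, $\varphi^\zeta$ is the only harmonic section with limit $\zeta$.

The operator $m$ is the part of the $L^2$ metric of the framed moduli space that comes from the framing (compare \cite{Ma}). Its kernel consists of the limits of parallel sections. If $\g=\mathfrak{su}(2)$ and there is a non-zero parallel section, the curvature reduces to an $L^2$ harmonic $2$-form on $\R^4$ and vanishes. So \emph{$m$ is positive definite for every non-flat $\mathrm{SU}(2)$ bubble.}

Waldron and Yin use the closedness of $F^+_{A_k}$ on the side of the limit. We use it on the side of the bubble.

\begin{proposition}\label{closed}
Under \eqref{asd}, there is a self-dual $2$-form $\omega=\sum\varphi_a\theta_a$ on $\R^4$, with values in the adjoint bundle of $\hA$, such that $\dd_{\hA}\omega=0$ and $\varphi_a=\varphi^{\xi_a}$.
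\end{proposition}

\begin{proof}
Condition \eqref{asd} implies that $\hA$ is ASD. The form $E_k=F^+_{A_k}$ satisfies $\dd_{A_k}E_k=0$. The Weitzenb\"ock formula on $\Lambda^+$ involves only the self-dual part of $F_{A_k}$, so
\[
\sum\nolimits_i\nabla_i\nabla_i|E_k|\ge-C(1+|E_k|)|E_k|
\]
in the weak sense. By \eqref{asd}, $E_k$ is small in $L^2$ on a fixed ball. Moser iteration then bounds $E_k$ on a smaller ball, uniformly in $k$.

Let $\omega_k$ be the form with coefficients $E_k(\lambda y)$. It is bounded, self-dual and $\dd_{\hA_k}$-closed. So it converges locally smoothly on $\R^4\setminus\Sigma$ to a bounded closed self-dual form $\omega$. As $F^+_{\hA}=0$, the components $\varphi_a$ are harmonic sections. Being bounded, they extend across $\Sigma$. It remains to show that $\varphi_a\to\xi_a$ at infinity.

Let $\beta=\frac12\iota_{r\partial_r}\theta_a$, so that $\dd\beta=\theta_a$, and put $J(r)=\int_{\partial\B_r}E_k\wedge\beta$. The form $E_k$ is self-dual for $g_0$ up to $O(r^2)$. In the neck, $\dd E_k=-[A_k\wedge E_k]=O(\eta^2/r)$. Hence
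\[
J(r)=\frac r4\int_{\partial\B_r}\la E_k,\theta_a\ra+O(r^6),\qquad J'(r)=\int_{\partial\B_r}\la E_k,\theta_a\ra+O(r^3\eta^2),
\]
and so $(r^{-4}J)'=O(\eta^2/r)$. Integrate from $\lambda s$ to $\varepsilon$, then let $k\to\infty$ and $\varepsilon\to0$. We find that the mean of $\varphi_a$ over $\{|y|=s\}$ is $\xi_a+O(s^{-2})$.

As $s\to\infty$, every subsequential limit of $\varphi_a(s\,\cdot)$ is a bounded harmonic function on $\R^4\setminus\{0\}$, hence a constant. That constant must be $\xi_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{instanton}]
Since $\psi$ reverses the orientation, $\mu$ is self-dual. Write $\dd$ for $\dd_{\hA}$ on sections, and put $I_a\alpha=\star(\alpha\wedge\theta_a)$ for $1$-forms $\alpha$. Then $I_a^2=-1$, $I_1I_2=I_3$ and $\la I_a\alpha,\alpha'\ra\mathrm{vol}=\alpha\wedge\alpha'\wedge\theta_a$. The equation $\dd_{\hA}\omega=0$ reads $\sum I_a\dd\varphi_a=0$, that is,
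\[
\dd\varphi_1=I_3\dd\varphi_2-I_2\dd\varphi_3 .
\]
Pairing with $\dd\varphi^\zeta$ gives
\[
\pi^2\la m\xi_1,\zeta\ra=T_3(\xi_2,\zeta)-T_2(\xi_3,\zeta),\qquad T_c(\zeta',\zeta)=\int_{\R^4}\dd\varphi^{\zeta'}\wedge\dd\varphi^\zeta\wedge\theta_c .
\]
Because $F_{\hA}\wedge\theta_c=0$, the integrand of $T_c$ is the derivative of $\la\varphi^{\zeta'},\dd\varphi^\zeta\ra\wedge\theta_c$. So $T_c$ is unchanged when a compactly supported section is added to either argument. By density we may replace $\varphi^{\zeta'},\varphi^\zeta$ by $\chi^{\zeta'},\chi^\zeta$.

In radial gauge $\tA=\frac12\iota_z\mu+O(|z|^2)$, so $\hA=\frac12|y|^{-4}\iota_y\mu+O(|y|^{-4})$. Therefore
\[
T_c(\zeta',\zeta)=\lim_{s\to\infty}\int_{\partial\B_s}\la\zeta',[\hA,\zeta]\ra\wedge\theta_c=\pi^2\la\zeta',[\mu_c,\zeta]\ra=\pi^2\la[\zeta',\mu_c],\zeta\ra .
\]
This proves \eqref{matrix}. The other two equations are obtained in the same way.
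\end{proof}

Pairing \eqref{matrix} with $\xi_1$ and summing cyclically, we get
\begin{equation}\label{positive}
\sum_a\la m\xi_a,\xi_a\ra=2\big(\la\mu_1,[\xi_2,\xi_3]\ra+\la\mu_2,[\xi_3,\xi_1]\ra+\la\mu_3,[\xi_1,\xi_2]\ra\big).
\end{equation}

\subsection{The four-sphere}

\begin{lemma}\label{adhm}
The curvature of an $\mathrm{SU}(2)$ instanton of charge $n\in\{1,2,3\}$ on $\Sph^4$ vanishes nowhere.
\end{lemma}

\begin{proof}
We use the ADHM description \cite{ADHM,At}, in a quaternionic coordinate $x$ for which the given point $x_0$ is finite. There is an $(n+1)\times n$ quaternionic matrix $v(x)=Px+Q$, with $v^*v$ real and invertible, whose cokernel is the bundle. If $u(x)$ is a unit vector with $u^*v=0$, the curvature is $u^*P\,\dd x\,(v^*v)^{-1}\wedge\dd\bar x\,P^*u$. At $x_0$ this equals
\[
\sum_{j=1}^nq_j\,(\dd x\wedge\dd\bar x)\,\bar q_j,\qquad(q_1,\dots,q_n)=u^*P(v^*v)^{-1/2}.
\]
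The $q_j$ are not all zero. Otherwise $u(x_0)$ would be orthogonal to the columns of $P$ and $Q$, and the connection would be trivial.

Suppose that the curvature vanishes at $x_0$. Then $\sum q_jw\bar q_j=0$ for all imaginary quaternions $w$. Since $n\le3$, there is a unit quaternion orthogonal to all the $q_j$. After multiplying them on the left by its conjugate, we may assume that they are imaginary. The map $w\mapsto q_jw\bar q_j$ is then $|q_j|^2$ times a half-turn of $\R^3$, so its trace is $-|q_j|^2$. Hence $\sum|q_j|^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By conformal invariance we work with the flat metric, in stereographic coordinates centred at $p_k$. Both $\xi$ and $\mu$ are self-dual. We regard them as linear maps $\R^3\to\mathfrak{su}(2)$ with columns $\xi_a$ and $\mu_a$.

By \eqref{sep} and condition (3) of Definition~\ref{neck}, Theorem~\ref{instanton} applies to $A_k$. It also applies to $\sigma^*A_k$, which has a neck at $0$ joining $\tA$ to $\psi^*A$. The gauge of Lemma~\ref{gauge} serves for both sequences, and the roles of $\xi$ and $\mu$ are exchanged. The right-hand side of \eqref{matrix} is unchanged by this exchange. Therefore
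\begin{equation}\label{twosides}
m\,\xi=m'\mu,
\end{equation}
where $m$ and $m'$ are the operators of $\hA$ and $\psi^*A$. Both are positive definite.

Now apply Theorem~\ref{main}(ii), with $W=0$. The rotations act on $\Lambda^+$ through all of $\mathfrak{so}(3)$, so $\xi^T\mu$ is symmetric. The dilation shows that it is traceless. Identity \eqref{gaugeid} gives $\sum[\xi_a,\mu_a]=0$. The bracket of $\mathfrak{su}(2)$ is a multiple of the cross product, so $U=\mu\xi^T$ is symmetric as well. It commutes with $\xi\xi^T$, since
\[
\xi\xi^TU=\xi(\xi^T\mu)\xi^T=\xi(\mu^T\xi)\xi^T=U\xi\xi^T .
\]
Let $(v_i)$ be a common orthonormal eigenbasis, with $\xi\xi^Tv_i=s_i^2v_i$ and $Uv_i=u_iv_i$. By \eqref{twosides}, $m\xi\xi^T=m'U$, and so
\[
s_i^2\la mv_i,v_i\ra=u_i\la m'v_i,v_i\ra .
\]
Thus every $u_i$ is non-negative. But $\sum u_i=\operatorname{tr}(\xi^T\mu)=0$. Hence all the $u_i$ and $s_i$ vanish, and $\xi=0$. Then \eqref{twosides} gives $\mu=0$. The last assertion follows from Lemma~\ref{adhm}.
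\end{proof}

\begin{remark}
Some restriction on the group is necessary. For $\mathrm{SU}(2)\times\mathrm{SU}(2)$, take a fixed SD instanton in one factor and a concentrating ASD instanton in the other.
\end{remark}

\subsection{The complex projective plane}

\begin{proof}[Proof of Corollary~\ref{cp2}]
Let $\tau\in[0,\pi/2]$ be the distance to a point of $\mathbf{CP}^2$, and write the metric as
\[
\dd\tau^2+\sin^2\tau\cos^2\tau\,\alpha_1^2+\sin^2\tau\,(\alpha_2^2+\alpha_3^2),\qquad\dd\alpha_1=2\alpha_2\wedge\alpha_3\ \text{ and cyclically}.
\]
By \cite{Bu,Gr}, up to gauge and isometry the SD instantons of charge one form the smooth family
\[
A^t=-\frac{\sin^2\tau}{1-t^2\cos^2\tau}\,(\alpha_1\mathbf i+t\alpha_2\mathbf j+t\alpha_3\mathbf k),\qquad0\le t<1 .
\]
They are unobstructed, since $W^-=0$ and the scalar curvature is positive \cite{AHS}. In the orthonormal coframe given by the expression of the metric,
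\[
F_{A^t}=-s\,(\theta_1\mathbf i+\beta\theta_2\mathbf j+\beta\theta_3\mathbf k),\qquad s=\frac{2(1-t^2)}{(1-t^2\cos^2\tau)^2},\qquad\beta=t\cos\tau .
\]

Suppose that a single non-flat ASD bubble forms on $A^t$ at $p$. Then \eqref{asd} holds and $m>0$, so the left-hand side of \eqref{positive} is positive. Put $c=\la\mu_1,\mathbf i\ra$ and $c'=\la\mu_2,\mathbf j\ra+\la\mu_3,\mathbf k\ra$. The right-hand side of \eqref{positive} is $4s^2\beta(\beta c+c')$. Hence $\beta\ne0$, so $t>0$ and $\cos\tau>0$.

Since $S_{\hA}=0$, the identity $\I=0$ reads $c+\beta c'=0$. Theorem~\ref{main}(iv), applied to the Jacobi field $\partial_tA^t$, gives
\[
(\partial_ts)(c+\beta c')+s\cos\tau\,c'=0 .
\]
So $c=c'=0$, which contradicts \eqref{positive}.
\end{proof}

\begin{remark}
The argument in \cite[\S4]{Ga} takes the ratio $\beta$ to be $\frac12t\cos\tau$. Our computation gives $t\cos\tau$, which tends to $1$ at the centre as the instanton concentrates. The value $\beta=\frac12$ therefore occurs. At such a point, a unit bubble with $\mu$ proportional to $\theta_1\mathbf i-\theta_2\mathbf j-\theta_3\mathbf k$ satisfies all the identities of \cite{Ga}. The additional identities are thus needed already for charge one.
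\end{remark}

\appendix
\section{The Lyapunov--Schmidt reduction}

Let $C$ be Yang--Mills on a closed four-manifold. Write $Q_{C'}$ for the Hessian of $\Y$ at a connection $C'$. Let $\mathsf V$ be the $L^2$-orthogonal complement of $\mathsf H=\mathsf H_C$ in $\ker\dd_C^*$.

The sum of the Jacobi operator and $\dd_C\dd_C^*$ is elliptic and self-adjoint, with kernel $\mathsf H$. Moreover $Q_C$ vanishes on $\mathsf H$ and on the image of $\dd_C$. Hence
\begin{equation}\label{elliptic}
\|v\|_{W^{1,8/5}}\le c\,\sup\{Q_C(v,w):w\in\mathsf V,\ \|w\|_{W^{1,8/3}}\le1\}\qquad\text{for }v\in\mathsf V .
\end{equation}
As in \cite{Si}, the implicit function theorem and elliptic regularity give, for small $\kappa\in\mathsf H$, a smooth family of smooth connections $\Gamma(\kappa)\in C+\kappa+\mathsf V$. It satisfies $\Gamma(0)=C$ and $\dd\Gamma(0)=\mathrm{id}$, and it is characterised near $C$ by
\begin{equation}\label{gamma}
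\dd\Y(\Gamma(\kappa))[w]=0\qquad\text{for all }w\in\mathsf V .
\end{equation}
We set $f_C=\Y\circ\Gamma$. For an unobstructed instanton, the nearby instantons in the slice $C+\ker\dd_C^*$ form a graph over $\mathsf H$. This graph must be $\Gamma$, so $f_C$ is constant.

\begin{lemma}\label{LS}
Let $C_k\to C$ in $W^{1,8}$ and $\lambda_k\to0$. Suppose that
\begin{enumerate}
\item[(a)] $|\dd\Y(C_k)[a]|\le o(\lambda_k)\|a\|_{W^{1,8/3}}$ for all $a$;
\item[(b)] $\lambda_k^{-2}\dd\Y(C_k)[a_k]\to\ell(a)$ whenever $a_k\to a$ in $C^1$.
\end{enumerate}
Then the restriction of $\ell$ to $\mathsf H$ lies in $\mathcal O_C$.
\end{lemma}

\begin{proof}
By the slice theorem \cite{DK}, we can arrange $\dd_C^*(C_k-C)=0$ using gauge transformations that tend to the identity in $W^{2,8}\subset C^1$. This preserves (a) and (b). Write $C_k=\Gamma(\kappa_k)+v_k$, with $\kappa_k\to0$, $v_k\in\mathsf V$ and $v_k\to0$ in $W^{1,8}$. For $w\in\mathsf V$, \eqref{gamma} gives
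\[
\dd\Y(C_k)[w]=\int_0^1Q_{\Gamma(\kappa_k)+sv_k}(v_k,w)\,\dd s=Q_C(v_k,w)+o(1)\|v_k\|_{W^{1,8/5}}\|w\|_{W^{1,8/3}} .
\]
By (a) and \eqref{elliptic}, $\|v_k\|_{W^{1,8/5}}=o(\lambda_k)$.

Let $b\in\mathsf H$ and $b_k=\dd\Gamma(\kappa_k)b$. Then $b_k\to b$ smoothly, and differentiating \eqref{gamma} gives $Q_{\Gamma(\kappa_k)}(v_k,b_k)=0$. Since $v_k$ is bounded in $L^\infty$,
\[
\dd\Y(C_k)[b_k]=\dd f_C(\kappa_k)b+O\Big(\int|v_k||\nabla v_k|+|v_k|^2\Big).
\]
The embedding $W^{1,8/5}\subset L^{8/3}$ and H\"older's inequality bound the error by $c\|v_k\|^2_{W^{1,8/5}}=o(\lambda_k^2)$. By (b), $\lambda_k^{-2}\dd f_C(\kappa_k)$ converges to $\ell$ on $\mathsf H$.
\end{proof}

\begin{thebibliography}{ADHM}

\bibitem[At]{At} M. F. Atiyah, \emph{Geometry of Yang--Mills fields}, Scuola Normale Superiore, Pisa, 1979.

\bibitem[ADHM]{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, \emph{Construction of instantons}, Phys. Lett. A 65 (1978).

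\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978).

\bibitem[Bu]{Bu} N. P. Buchdahl, \emph{Instantons on $\mathbf{CP}^2$}, J. Differential Geom. 24 (1986).

\bibitem[CDG]{CDG} C. G. Callan, R. Dashen and D. J. Gross, \emph{Toward a theory of the strong interactions}, Phys. Rev. D 17 (1978).

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[Fo]{Fo} G. B. Folland, \emph{Harmonic analysis of the de Rham complex on the sphere}, J. Reine Angew. Math. 398 (1989).

\bibitem[Ga]{Ga} M. Gauvrit, \emph{Pohozaev identities and bubbling obstruction for Yang--Mills fields in conformal dimension}, arXiv:2604.21514.

\bibitem[Gr]{Gr} D. Groisser, \emph{The geometry of the moduli space of $\mathbf{CP}^2$ instantons}, Invent. Math. 99 (1990).

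\bibitem[GP]{GP} D. Groisser and T. H. Parker, \emph{Sharp decay estimates for Yang--Mills fields}, Comm. Anal. Geom. 5 (1997).

\bibitem[IM]{IM} T. Isobe and A. Marini, \emph{Small coupling limit and multiple solutions to the Dirichlet problem for Yang--Mills connections in 4 dimensions}, I and II, arXiv:1005.5379 and arXiv:1005.5386.

\bibitem[Ma]{Ma} A. Maciocia, \emph{Metrics on the moduli spaces of instantons over Euclidean 4-space}, Comm. Math. Phys. 135 (1991).

\bibitem[Oz]{Oz} T. Ozuch, \emph{Integrability of Einstein deformations and desingularizations}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[Ra]{Ra} J. R\aa de, \emph{Decay estimates for Yang--Mills fields: two new proofs}, in Global analysis in modern mathematics, Publish or Perish, 1993.

\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

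\bibitem[T82]{T82} C. H. Taubes, \emph{Self-dual Yang--Mills connections on non-self-dual 4-manifolds}, J. Differential Geom. 17 (1982).

\bibitem[T84]{T84} C. H. Taubes, \emph{Path-connected Yang--Mills moduli spaces}, J. Differential Geom. 19 (1984).

\bibitem[U1]{U1} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem[U2]{U2} K. Uhlenbeck, \emph{Removable singularities in Yang--Mills fields}, Comm. Math. Phys. 83 (1982).

\bibitem[WY]{WY} A. Waldron and H. Yin, \emph{The Yang--Mills equation near instanton-anti-instanton configurations}, arXiv:2604.15200.

\bibitem[Yin]{Yin} H. Yin, \emph{On the blow-up of Yang--Mills fields in dimension four}, arXiv:2303.14015.

\end{thebibliography}

\end{document}
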